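\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\BP{{\mathbb P}}
\def\BE{{\mathbb E}}
\def\calx{{\cal X}}
\def\Po{{\rm Po}}
\def\proof{\noindent{\bf Proof\ \ }}
\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}\medskip}

\begin{document}

\title{Asymptotic enumeration of sparse claw-free graphs and $k$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an asymptotic formula for the number of claw-free graphs with $n$
labelled vertices and $m$ edges, for $Cn\le m\le(1-\varepsilon)m_2$, where
$$
m_2=n\sqrt{\frac{2\log n}{\log\varphi}},\qquad \varphi=\frac{1+\sqrt5}2 .
$$
In this range almost every claw-free graph is the line graph of a multigraph,
that is, the graph of a $2$-cover. The threshold $m_2$ is sharp. Beyond it
almost none is a line graph, and the surplus edges at first collect on $o(n)$
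vertices. We also find the probability that $G(n,p)$ is claw-free, to within a
factor $1+o(1)$, for every fixed $p<(3-\sqrt5)/2$.

All of these results are proved for graphs with no induced $K_{1,k+1}$, for
every $k\ge2$, with $k$-covers in place of $2$-covers. A deletion argument
reduces the problem to covers, and the covers are counted by a probabilistic
argument.
\end{abstract}

\noindent{\sc keywords: asymptotic enumeration, claw-free graphs, line graphs,
set partitions}

\section{Introduction}

Fix an integer $k\ge2$. A {\em $k$-cover} of $[n]=\{1,\ldots,n\}$ is a multiset
of nonempty subsets of $[n]$, called {\em blocks}, in which each element lies in
exactly $k$ blocks. It is {\em proper} if no block is repeated. The {\em graph}
of a cover has vertex set $[n]$, two elements being adjacent when they share a
block. We call these graphs {\em $k$-line graphs}. For $k=2$ they are the line
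graphs of loopless multigraphs.

A graph is {\em star-free} if it has no induced $K_{1,k+1}$; for $k=2$ the usual
name is {\em claw-free}. Every $k$-line graph is star-free. Let $c(n,m)$ be the
number of star-free graphs on $[n]$ with $m$ edges, and let $l(n,m)$ be the
number of these which are $k$-line graphs.

Cameron, Prellberg and Stark \cite{CPS} enumerated $2$-covers and line graphs
asymptotically; see also Bender \cite{Be} for covers. Claw-free graphs are the
standard generalization of line graphs. Their structure was described by
Chudnovsky and Seymour \cite{CS}, and the cubic ones were enumerated by McKay,
Palmer, Read and Robinson \cite{MPRR}. The closest earlier work is that of
Perkins and van der Poel \cite{PP}, who found the leading term of $\log c(n,m)$
for $k=2$ when $m$ has order $n^2$. They also showed that $G(n,p)$, conditioned
to be claw-free, has a phase transition at $p=(3-\sqrt5)/2$, below which it has
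$o(n^2)$ edges. Here we identify this sparse phase and count it to within a
factor $1+o(1)$. Thresholds for typical structure were found for triangle-free
graphs in \cite{OPT} and for graphs with no induced $4$-cycle in \cite{MSS}.

Let $z_k\in(0,1)$ be the root of $z(1+z)^{k-1}=1$, and put
$$
\beta_k=-\log z_k,\qquad p_k=\frac{z_k}{1+z_k},\qquad
m_k=kn\sqrt{\frac{\log n}{2\beta_k}} .
$$
Thus $z_2=1/\varphi$ and $p_2=(3-\sqrt5)/2$. Given $0<z<1$, define $x>0$ and the
weights $w_i$ by
$$
w_i=\frac{x^iz^{\binom i2}}{i!},\qquad \sum_{i\ge1}iw_i=kn .
$$
With all sums over $i\ge1$, let
$$
f=\sum w_i,\qquad \bar m=\sum\binom i2w_i,\qquad
\lambda=\frac{(k-1)\bar m}{kn},
$$
$$
V_1=\sum i^2w_i,\qquad
V_2=V_1\sum\binom i2^2w_i-\left(\sum i\binom i2w_i\right)^2,
$$
$$
H=\frac{(kn)!}{k!^{\,n}x^{kn}}
\exp\left(f-\lambda+\lambda^2\left(\frac1z-1\right)\right).
$$
In the following theorems $a>0$ is a constant depending only on $k$, while
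$\varepsilon>0$ is arbitrary but fixed, and $n\to\infty$.

\begin{theorem}\label{main}
Suppose that $n/a\le m\le(1-\varepsilon)m_k$. There is a unique $z\in(0,1)$ for
which $\bar m=m$, and for this $z$
$$
c(n,m)\sim l(n,m)\sim\frac{H}{2\pi z^m\sqrt{V_2}} .
$$
In particular, almost every star-free graph with $n$ vertices and $m$ edges is a
$k$-line graph.
\end{theorem}

\begin{theorem}\label{above}
Suppose that $(1+\varepsilon)m_k\le m=o(n^2)$. Then
$$
\log c(n,m)=kn\log n+\beta_k(m-2m_k)+o(m),\qquad
\frac{l(n,m)}{c(n,m)}=e^{-\Omega(m)} .
$$
If also $m=O(m_k)$, then almost every star-free graph with $n$ vertices and $m$
edges has a set of $o(n)$ vertices whose deletion leaves at most $(1+o(1))m_k$
edges.
\end{theorem}

\begin{theorem}\label{gnp}
Suppose that $n^{-a}\le p\le p_k-\varepsilon$, and let $z=p/(1-p)$. Then
$$
\BP\bigl(G(n,p)\mbox{ is star-free}\bigr)\sim
(1-p)^{\binom n2}\frac{H}{\sqrt{2\pi V_1}} ,
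$$
and the conditional probability that $G(n,p)$ is a $k$-line graph, given that it
is star-free, tends to $1$. For fixed $p\in(p_k,1)$ this conditional probability
tends to $0$.
\end{theorem}

If one formally puts $k=2$ and $z=1$, then $xe^x=2n$, $\lambda=x/2$, and
$H/\sqrt{2\pi V_1}$ becomes the estimate $B_{2n}2^{-n}\sqrt{\log n/(2n)}$ of
\cite{CPS} for the number of $2$-covers, where $B_{2n}$ is a Bell number. The
term in $\lambda^2$ comes from pairs of elements which share two blocks, each
such pair saving an edge. We do not treat $m<n/a$ or $m\sim m_k$, and we do not
determine the graph formed by the surplus edges in Theorem~\ref{above}.

Section~2 relates covers to a class of graphs which we call tame. Section~3,
which contains the main new argument, shows that the other star-free graphs are
negligible. No structure theorem for claw-free graphs is used. In Section~4 we
count covers and prove Theorems~\ref{main} and~\ref{gnp}.
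Theorem~\ref{above} is proved in Section~5.

We write $\Gamma(v)$ and $\Gamma[v]$ for the open and closed neighbourhoods of
a vertex, $e(G)$ for the number of edges, and $\alpha(W)$ for the independence
number of the subgraph induced on $W$. A graph is star-free exactly when
$\alpha(\Gamma(v))\le k$ for all $v$. Throughout,
$$
N=kn,\qquad D=(\log n)^{2/3},\qquad \beta=-\log z,\qquad a=\delta^2,
$$
where $\delta>0$ is small enough in terms of $k$. In expressions $n^{O(\delta)}$
the implied constant depends only on $k$, and $n$ is assumed large. We often use
the bound $(N)_t\ge(N/e)^t$ for the falling factorial.

\section{$k$-covers, line graphs and star-free graphs}

\subsection{Covers and set partitions}

As in \cite{CPS}, we obtain covers by projecting set partitions of
$[n]\times[k]$ onto $[n]$. Call the sets $\{v\}\times[k]$ {\em fibres}. A
partition in which no part meets a fibre twice projects to a $k$-cover. Every
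$k$-cover arises in this way, so there are at most $N^N$ of them. A proper cover
arises from exactly $k!^{\,n}$ partitions, because its blocks can be told apart
and each fibre can be assigned to its $k$ blocks in $k!$ ways.

The {\em incidence graph} of a cover joins each element to the blocks containing
it. An {\em overlap} is a $4$-cycle in this graph, that is, two elements together
with two blocks containing both. A cover is {\em admissible} if it is proper, its
blocks have size at most $D+1$, and no two overlaps share an element. If $G$ is
the graph of an admissible cover with $Y$ overlaps, then
\begin{equation}\label{edges}
e(G)=M-Y,\qquad\mbox{where } M=\sum_{B}\binom{|B|}2
\end{equation}
and the sum is over the blocks.

\subsection{Recovering a cover from its graph}

A {\em flaw} is a block of size at most $3$, or a cycle of length at most $6$ in
the incidence graph. Two flaws are {\em close} if their distance in the incidence
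graph is at most $4$. A cover is {\em clean} if its blocks have size at most
$D+1$ and no two distinct flaws are close. A clean cover is admissible.

\begin{proposition}\label{clean}
Distinct clean covers have distinct graphs.
\end{proposition}
\proof
We claim that each clique $K$ with $|K|\ge4$ lies in a block. Suppose not, and
choose a block $B$ with $|B\cap K|$ as large as possible. Let $u,v\in B\cap K$ be
distinct, and let $w\in K\setminus B$. The blocks joining $w$ to $u$ and to $v$
give a cycle of length $4$ or $6$ whose elements in $B$ are exactly $u$ and $v$.
If $|B\cap K|\ge3$, two choices of $v$ give two close flaws. If $|B\cap K|=2$,
the cycle has length $6$ and contains $w$, so two choices of $w$ give two close
flaws. This proves the claim.

A block of size at least $4$ cannot lie in another block, as this would create
several close overlaps. Hence the blocks of size at least $4$ are exactly the
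maximal cliques of size at least $4$. An element lying in fewer than $k$ of them
lies in just one smaller block. Two such elements are adjacent if and only if
their small blocks coincide. So the graph determines the small blocks too.
\qed

\subsection{Tame graphs}

Let $G$ be star-free and let $v$ be a vertex. Divide $\Gamma(v)$ into
{\em classes} by the equivalence relation generated by ``being at distance at most
$3$ in $G-v$''. There are no edges between different classes, so there are at
most $k$ classes. If there are exactly $k$, each is a clique. If there are fewer
than $k$, we say that $v$ is {\em deficient} in $G$.

A star-free graph $G$ is {\em tame} if its maximum degree is at most $D$ and
\begin{itemize}
\item[(T1)] every vertex has at least $k-1$ classes;
\item[(T2)] if $v$ is deficient in $G$, then no vertex at distance $1$ or $2$
from $v$ is deficient in $G-v$.
\end{itemize}

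\begin{proposition}\label{tame}
Every tame graph is the graph of an admissible cover.
\end{proposition}
\proof
Let $T$ be a maximal set of deficient vertices at pairwise distance at least $3$,
and let $u\notin T$. If $u$ has a neighbour $v\in T$, then $v$ is its only
neighbour in $T$, and $u$ is not deficient in $G-v$. If $u$ has no neighbour in
$T$, then either it is not deficient in $G$, or it is at distance $2$ from some
$v\in T$ and is not deficient in $G-v$. In every case the neighbourhood of $u$ in
$G-T$ consists of $k$ nonempty cliques with no edges between them. The maximal
cliques of $G-T$ are therefore the blocks of a $k$-cover of its vertex set, and
two of these blocks share at most one element.

Let $v\in T$. Each $u\in\Gamma(v)$ lies in a block contained in $\Gamma(v)$.
Otherwise we could choose a non-neighbour of $v$ from each block at $u$, and these
together with $v$ would be $k+1$ independent neighbours of $u$. It follows that if
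the closed neighbourhood of $u$ within $\Gamma(v)$ is a clique, then this clique
is a block.

By (T1), the graph induced on $\Gamma(v)$ has at least $k-1$ components. The
components which are cliques are blocks. If some component $C$ is not a clique,
then it is the only such component, there are exactly $k-1$ components, and
$\alpha(C)=2$. An induced cycle in $C$ has length at most $5$. One of length $4$
or $5$ through $u$ would put two non-adjacent vertices into the same class of $u$
in $G-v$, contrary to (T2). So $C$ is chordal. By Dirac's theorem \cite{Di} it has
two non-adjacent vertices whose closed neighbourhoods in $C$ are cliques. These
cliques are blocks, and they cover $C$ because $\alpha(C)=2$.

Thus $\Gamma(v)$ is a union of $k-1$ or $k$ blocks, of which at most one pair
intersect. Add $v$ to these blocks, and in the first case add the block $\{v\}$.
Doing this for each $v\in T$ gives a proper cover whose graph is $G$. Each overlap
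consists of some $v\in T$ and a neighbour of $v$, there is at most one for each
$v$, and the sets $\Gamma[v]$ for $v\in T$ are disjoint. So the cover is
admissible.
\qed

\section{Star-free graphs: a deletion approach}

Give a graph $G$ the weight $z^{e(G)}$. For $0\le t\le n$ let $Z_t$, $L_t$ and
$Z_t^\times$ be the total weights of the star-free graphs, the $k$-line graphs,
and the star-free graphs which are not tame, respectively, on $[t]$. The value of
$D$ is always that belonging to $n$. In this section we prove

\begin{proposition}\label{structure}
If $n^{-a}\le z\le z_k-\varepsilon$, then $Z_n^\times\le n^{-1+O(\delta)}L_n$.
\end{proposition}

Each vertex of a $k$-line graph is worth a factor of about $n^k$. We show that a
graph which is not tame has a set of vertices worth much less.

\subsection{Technical results}

Put $X=\exp\sqrt{\beta\log n}$, so that $X\le n^\delta$ when $z\ge n^{-a}$.

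\begin{lemma}\label{ratio}
There is a constant $C=C(k)$ such that, if $n^{-a}\le z\le z_k^{1/4}$ and
$\rho=n^kX^{-C}$, then $\rho^{\,n-t}L_t\le L_n$ for $0\le t\le n$.
\end{lemma}
\proof
Let $r=\lceil\sqrt{\log n/\beta}\,\rceil$. Then $X\le z^{-r}\le X^2$,
$n^{1/r}\le X$ and $r\le X$. We first show that, for $1\le t\le n$,
\begin{equation}\label{lowerL}
L_t\ge t^{kt}X^{-O(t)} .
\end{equation}
For $t\le r$ the empty graph suffices. For $t>r$ put $q=\lceil t/r\rceil$. There
are at least $t!/(r!^{\,q}q!)\ge t^tX^{-O(t)}$ partitions of $[t]$ into parts of
size at most $r$. Each $k$-tuple of them is a $k$-cover whose graph has degrees
less than $kr$, and so has weight at least $X^{-O(t)}$. Given the graph, the tuple
is recovered if each vertex names the least element of each of its $k$ parts. So
a graph arises at most $(kr)^{kt}$ times, and (\ref{lowerL}) follows.

There are at most $(kt)^{kt}$ $k$-line graphs on $[t]$. By (\ref{lowerL}), for a
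suitable $C_1=C_1(k)$, those with at most $C_1rt$ edges have total weight at least
$L_t/2$. Take such a graph and fix a cover for it. At least $t/2$ of its vertices
have degree at most $4C_1r$. For each $k$-tuple of these vertices, choose one
block at each and add $t+1$ to the chosen blocks, making up any shortfall with
singleton blocks. The neighbourhood of $t+1$ has size $O(r)$ and contains the
tuple. Hence we get at least $(t/2)^k/O(r)^k$ different graphs, each with $O(r)$
new edges. Therefore $L_{t+1}\ge(t+1)^kX^{-O(1)}L_t$, which is also true for
$t=0$. Multiplying these inequalities proves the lemma.
\qed

Now let $\theta>0$ be a small constant, and let $G$ have maximum degree $\Delta$,
large in terms of $k$ and $\theta$. The {\em score} of a vertex $y$ on a set $B$
is
$$
|B\cap\Gamma(y)|-\theta^{-1}|B\setminus\Gamma(y)| .
$$
It is additive in $B$. For $0<\gamma\le1$, let $b(\gamma)$ be the largest number
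$b$ such that, for some $B$, at least $\gamma\Delta$ vertices have score at least
$b$ on $B$. Then $0\le b(\gamma)\le\Delta$, and $b(\gamma)$ is non-increasing.

\begin{lemma}\label{container}
There are constants $P$ and $\gamma_0\in(0,\theta)$, depending only on $k$ and
$\theta$, with the following property. Each set $U$ of at most $2k\Delta$ vertices
has a partition into at most $P$ parts, depending only on $\Delta$ and the graph
induced on $U$, such that whenever $W\subseteq U$ and $\alpha(W)\le h$, where
$1\le h\le k$, the union $R$ of the parts $Q$ with $|W\cap Q|\ge\theta^2|Q|$
satisfies
$$
|R|\le h\,b(\gamma_0)+\theta\Delta .
$$
\end{lemma}
\proof
We may assume that $|U|>\theta\Delta$. Put $\xi=\theta^2/(16k^2)$, and let $\eta$
be small in terms of $k$ and $\theta$. Szemer\'edi's regularity lemma (see
\cite{KS}) gives an equitable partition of $U$ into $t$ parts, where
$1/\eta\le t\le P$, with at most $\eta t^2$ pairs that are not $\eta$-regular.
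Call a regular pair {\em full} if its density is at least $1-\xi$, and
{\em loose} otherwise. No $h+1$ parts of $R$ are pairwise loose, since the
embedding lemma \cite{KS}, applied to the complement, would then give $h+1$
independent vertices in $W$.

Suppose that $|R|>\theta\Delta$. Discard the parts lying in more than
$\sqrt\eta\,t$ irregular pairs; there are at most $2\sqrt\eta\,t$ of them. Among
the remaining parts of $R$ take a maximal pairwise loose family, which has at most
$h$ members. Apart from parts of total size $O(\sqrt\eta\,\Delta)\le\theta\Delta/2$,
every part of $R$ forms a full pair with one of these members. So some part $Q$
forms full pairs with parts whose union $B$ has size at least
$(|R|-\theta\Delta/2)/h$. At least half of the vertices of $Q$ have at most
$2\xi|B|$ non-neighbours in $B$, and so have score at least
$|B|-\theta\Delta/(2k)$ on $B$. The result follows with $\gamma_0=\theta/(3P)$.
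\qed

\subsection{Vertices of large degree}

The next lemma is the only step in the proof of Proposition~\ref{structure} which
needs $z<z_k$. We find many vertices, each nearly forced to be adjacent to all of
a set $B'$, and otherwise free only inside a set about $k-1$ times as large. This
is a local form of the balance between forced and optional edges which produces
the constant $z_2$ in \cite{PP}.

\begin{lemma}\label{large}
Let $z\le z_k-\varepsilon$. There are $\gamma,\kappa>0$, depending only on $k$ and
$\varepsilon$, such that in each star-free graph $G$ on at most $n$ vertices, with
maximum degree $\Delta>D$, one can choose a set $S(G)$ of
$s=\lfloor\gamma\Delta\rfloor$ vertices with the following properties.
\begin{itemize}
\item[(i)] Each vertex of $S(G)$ has at least $\Delta/(4k)$ neighbours outside
$S(G)$.
\item[(ii)] For given $\Delta$, $S$ and $G'$, the sum of $z^{e(G)-e(G')}$ over all
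$G$ of maximum degree $\Delta$ with $S(G)=S$ and $G-S=G'$ is at most
$n2^\Delta\bigl(n^{k-1}e^{-\kappa\beta\Delta}\bigr)^s$.
\end{itemize}
\end{lemma}
\proof
Let $\theta$ be small in terms of $k$ and $\varepsilon$. Apply
Lemma~\ref{container} with $h=k$, taking $U=W$ to be a neighbourhood of size
$\Delta$. This gives $b(\gamma_0)\ge\Delta/(2k)$. Define
$\gamma_{i+1}=\gamma_i/(4k2^P)$ and $\gamma=\gamma_{\lceil1/\theta\rceil+1}$. For
some $i\le\lceil1/\theta\rceil$ we have
\begin{equation}\label{stable}
b(\gamma_{i+1})\le b(\gamma_i)+\theta\Delta .
\end{equation}
Put $b=b(\gamma_i)\ge b(\gamma_0)$. Choose $B$, and a set $A$ of at least
$\gamma_i\Delta$ vertices with score at least $b$ on $B$. For each $y\in A$,
\begin{equation}\label{nearly}
|B\cap\Gamma(y)|\ge b,\qquad |B\setminus\Gamma(y)|\le\theta\Delta .
\end{equation}
So any $k+1$ vertices of $A$ have a common neighbour, and $\alpha(A)\le k$.

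A graph with independence number at most $k$ and maximum degree $d$ has at most
$k(d+1)$ vertices. Hence the set $A_1$ of vertices of $A$ having at least
$|A|/(4k)$ neighbours in $A$ has size at least $|A|/2$. For the same reason, some
$v_0\in A_1$ has at least $|A|/(4k)$ neighbours in $A_1$. Let $S=S(G)$ consist of
$s$ of these neighbours, and put
$$
B'=(B\cap\Gamma(v_0))\setminus S .
$$
Since $s\le\theta\Delta$, we have $|B'|\ge b-\theta\Delta\ge\Delta/(3k)$, and (i)
follows from (\ref{nearly}).

Fix $y\in S$. A maximal independent subset of
$\Gamma(y)\setminus(S\cup\Gamma[v_0])$ has at most $k-1$ vertices, because $v_0$
can be added to it. List them as $v_1,\ldots,v_{k-1}$, repeating $v_0$ if
necessary, and put
$$
U=\bigl(\Gamma[v_0]\cup\cdots\cup\Gamma[v_{k-1}]\bigr)\setminus(S\cup B').
$$
Then $\Gamma(y)\subseteq S\cup B'\cup U$, $|U|\le2k\Delta$ and
$|U\cap B|\le\theta\Delta$. Take the partition of $U$ from
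Lemma~\ref{container}. We claim that some union $R$ of its parts satisfies
\begin{equation}\label{claim}
|R|\le(k-1)|B'|+k\theta\Delta,\qquad
|(U\cap\Gamma(y))\setminus R|\le10k\theta\Delta .
\end{equation}

For a part $Q$ write $Q^*=(Q\cap\Gamma(y))\setminus B$. Say that a vertex $y'$
{\em captures} $Q$ if $|Q^*\setminus\Gamma(y')|\le\theta|Q^*|/4$; in that case
$y'$ has score at least $|Q^*|/2$ on $Q^*$. As $y\in A_1$, there are at least
$\gamma_{i+1}\Delta$ vertices $y'\in A\cap\Gamma(y)$ which all capture the same
set of parts. Let $E$ be the union of the sets $Q^*$ over these parts. Each such
$y'$ has score at least $b+|E|/2$ on $B\cup E$. Hence $|E|\le2\theta\Delta$, by
(\ref{stable}).

Fix one such $y'$ and let $W=(U\cap\Gamma(y))\setminus(B\cup\Gamma[y'])$. Since
$y'\in\Gamma(y)$, we have $\alpha(W)\le k-1$. The set $R$ of
Lemma~\ref{container} therefore has size at most $(k-1)b+\theta\Delta$, which
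gives the first part of (\ref{claim}). A part $Q$ which is neither captured nor in
$R$ satisfies
$$
\theta|Q^*|/4<|Q\cap W|+|Q\cap\{y'\}|<\theta^2|Q|+|Q\cap\{y'\}| .
$$
Consequently
$$
|(U\cap\Gamma(y))\setminus R|\le|U\cap B|+|E|+4\theta|U|+4/\theta
\le10k\theta\Delta ,
$$
and (\ref{claim}) is proved.

We now rebuild $G$ from $G'$. There are at most $n2^\Delta$ choices for $v_0$ and
$B'$. For each $y\in S$ there are at most $n^{k-1}$ choices for
$v_1,\ldots,v_{k-1}$. These, with $G'$, determine $U$ and its partition. There are
then at most $2^P$ choices for $R$. The three sets $\Gamma(y)\cap S$,
$B'\setminus\Gamma(y)$ and $(U\cap\Gamma(y))\setminus R$ can be chosen in
$\exp(O(\theta\log(1/\theta))\Delta)$ ways. Summing over the possible sets
$\Gamma(y)\cap R$, we find that $y$ contributes a factor of at most
$$
n^{k-1}2^Pe^{O(\theta\log(1/\theta))\Delta}\,
z^{|B'|-\theta\Delta}(1+z)^{(k-1)|B'|+k\theta\Delta}.
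$$
Now $z(1+z)^{k-1}\le z/z_k\le e^{-\kappa_0\beta}$ for some
$\kappa_0=\kappa_0(k,\varepsilon)>0$. Also $|B'|\ge\Delta/(3k)$ and
$\beta\ge\beta_k$. For $\theta$ small enough the factor is therefore at most
$n^{k-1}e^{-\kappa\beta\Delta}$, where $\kappa=\kappa_0/(4k)$.
\qed

\subsection{Almost all star-free graphs are tame}

We can now prove Proposition~\ref{structure}. First let $G$ be a star-free graph
on $[t]$ with maximum degree at most $D$. A shortest chain linking two vertices in
one class of $v$ has at most $2k$ terms, since alternate terms are independent.
So each class lies within distance $6k$, in $G-v$, of any one of its members.
Given $G-v$ and one member of each class, there are thus at most
$D^{O(D)}=n^{o(1)}$ choices for $\Gamma(v)$.

If (T1) fails at $v$, then $G$ is recovered from $G-v$ by naming $v$ and at most
$k-2$ representatives of classes. If (T2) fails at $v$, let $u$ be the vertex
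deficient in $G-v$. We name $u$ and $v$, and recover $G-v$ from $G-v-u$ with at
most $k-1$ representatives. We then recover $G$ with at most $k-2$ further
unrestricted representatives, because one class of $v$ meets $\Gamma[u]$.

Using Lemma~\ref{large} for the remaining graphs, and writing
$s=\lfloor\gamma\Delta\rfloor$, we obtain
\begin{equation}\label{recur}
Z_t^\times\le n^{k-1+o(1)}Z_{t-1}+n^{2k-1+o(1)}Z_{t-2}
+\sum_{D<\Delta<n}n2^\Delta\bigl(n^ke^{-\kappa\beta\Delta}\bigr)^sZ_{t-s},
\end{equation}
where terms with negative subscripts are omitted. For $\Delta>D$ we have
$X^C\le e^{\kappa\beta\Delta/2}$ and $\Delta^2>(\log n)^{4/3}$. Hence
$$
\sum_{D<\Delta<n}n2^\Delta\bigl(n^ke^{-\kappa\beta\Delta}/\rho\bigr)^s\le\frac1n .
$$
Let $\mu=\max_{t\le n}\rho^{\,n-t}Z_t$. Since $\rho\ge n^{k-O(\delta)}$, it
follows from (\ref{recur}) that $\rho^{\,n-t}Z_t^\times\le n^{-1+O(\delta)}\mu$.
Proposition~\ref{tame} gives $Z_t\le L_t+Z_t^\times$, so
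$\mu\le L_n+n^{-1+O(\delta)}\mu$ by Lemma~\ref{ratio}. Thus $\mu\le2L_n$, and the
case $t=n$ gives the proposition.
\qed

\section{$k$-covers: a probabilistic approach}

In this section $n^{-a}\le z\le z_k$.

\subsection{Technical results}

Let $\nu=(\nu_1,\nu_2,\ldots)$ be independent Poisson variables with means $w_i$,
and put
$$
N_\nu=\sum i\nu_i,\qquad M_\nu=\sum\binom i2\nu_i .
$$
We think of $\nu_i$ as the number of blocks of size $i$.

\begin{lemma}\label{sizes}
Let $w_j$ be the largest of the weights, including $w_0=1$. Then
\begin{equation}\label{mode}
j=\sqrt{\frac{2\log n}{\beta}}+O(1),\qquad
\log x=\beta j+\log j+O(\beta),\qquad \bar m=\frac{Nj}2+O(n).
\end{equation}
Moreover $\BP(N_\nu=N)\sim(2\pi V_1)^{-1/2}$ and, uniformly for integers $M$ with
$|M-\bar m|\le n^{2\delta}$,
$$
\BP(N_\nu=N,\ M_\nu=M)\sim\frac1{2\pi\sqrt{V_2}} .
$$
Both $V_1$ and $V_2/V_1$ are at most $n^{1+o(1)}$.
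\end{lemma}
\proof
The ratio $w_{i+1}/w_i=xz^i/(i+1)$ is multiplied by at most $z$ when $i$ increases
by $1$. Hence
\begin{equation}\label{decay}
w_{j+t}\le w_jz^{\binom{|t|}2}\qquad(t\ge-j).
\end{equation}
It follows that $j\ge1$, that $N$ has order $jw_j$, and that
$\sum|i-j|\,iw_i=O(N)$. The last estimate gives the formula for $\bar m$. The
inequalities $j\le xz^{j-1}$ and $xz^j\le j+1$ give the formula for $\log x$, and
then $\log w_j=\beta j^2/2+O(\beta j)$. Comparison with $\log n$ gives the formula
for $j$. The same two inequalities show that
$w_{j\pm1}\ge zw_j/2\ge n^{1-O(\delta)}$. By (\ref{decay}) we have
$\sum i^6w_i\le n^{1+o(1)}$, which gives the last assertion.

The characteristic function of $(N_\nu,M_\nu)$ at $(s,t)\in[-\pi,\pi]^2$ is
$$
\exp\sum_iw_i\bigl(e^{\sqrt{-1}\,\tau_i}-1\bigr),\qquad \tau_i=si+t\binom i2 .
$$
We have $t=\tau_{j+1}-2\tau_j+\tau_{j-1}$ and $s=\tau_{j+1}-\tau_j-jt$. So outside
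the square $|s|,|t|\le n^{-2/5}$, one of $\tau_{j-1},\tau_j,\tau_{j+1}$ is at
distance at least $n^{-2/5-o(1)}$ from $2\pi{\mathbb Z}$. The characteristic
function there has modulus at most $\exp(-n^{1/5-O(\delta)})$.

Inside the square, $\sum w_i|\tau_i|^3=o(1)$ and $t(M-\bar m)=o(1)$. The integrand
in the inversion formula is therefore $(1+o(1))\exp(-\frac12\sum w_i\tau_i^2)$.
This quadratic form has determinant $V_2$ and is at least
$n^{1-O(\delta)}(s^2+t^2)$, so its Gaussian integral outside the square is
negligible. This proves the second local estimate. The first follows by the same
argument with $t=0$.
\qed

Call $\nu$ {\em bounded} if $\nu_i=0$ for $i>D+1$. By (\ref{mode}) and
(\ref{decay}),
\begin{equation}\label{unbounded}
\BP(\nu\mbox{ is not bounded})=O(n^{-2}).
\end{equation}
Also $x\le n^{O(\delta)}$, so $w_1+w_2+w_3\le n^{C_2\delta}$ for some
$C_2=C_2(k)>0$. Call a bounded $\nu$ {\em typical} if
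$$
\nu_1+\nu_2+\nu_3\le n^{(C_2+3)\delta},\qquad
|M_\nu-\bar m|\le n^{1/2+2\delta}.
$$
The sum $\sum_{i\le D+1}\binom i2\nu_i$ is compound Poisson, with jumps at most
$D^2$, mean $\bar m+o(1)$ and variance at most $n^{1+o(1)}$. Chernoff bounds
therefore give
\begin{equation}\label{atypical}
\BP(\nu\mbox{ is bounded but not typical})\le\exp(-n^{2\delta}).
\end{equation}
As $\delta$ is small, (\ref{mode}) shows that $M_\nu\ge n$ for typical $\nu$.

\subsection{Loops and overlaps}

Let $N_\nu=N$. Take $N$ {\em points}, divided into {\em cells} with $\nu_i$ cells
of size $i$. Assign them to the $N$ {\em slots} of $[n]\times[k]$ by a uniformly
random bijection $\sigma$. This form of the configuration model \cite{Bo} gives a
uniformly random partition with the prescribed part sizes. Each point gives an
edge of the incidence multigraph between cells and fibres. A {\em loop} is a cycle
of length $2$ in this multigraph, and we count loops as flaws.

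Let $\calx$ be either of the properties ``admissible'' and ``clean''. Define
$q(\nu,y)$ to be $z^{-y}$ times the probability that there is no loop and the
resulting cover has property $\calx$ and exactly $y$ overlaps. Write
$\omega=1/z-1$, $\lambda_\nu=(k-1)M_\nu/N$ and $\Po(\mu;y)=e^{-\mu}\mu^y/y!$.

We use the Stein--Chen coupling bound \cite[Chapter 10]{BHJ}. Let $(I_g)$ be a
finite family of indicators with means $\pi_g$. For each $g$ let $(I_{hg})_h$, on
the same probability space, have the law of $(I_h)_h$ given $I_g=1$. Then the
total variation distance between $(I_g)$ and independent Poisson variables with
the same means is at most
\begin{equation}\label{stein}
\sum_g\pi_g\Bigl(\pi_g+\sum_{h\ne g}\BE|I_h-I_{hg}|\Bigr).
\end{equation}

\begin{lemma}\label{overlaps}
If $\nu$ is bounded, then $q(\nu,y)\le n^{\delta y}/y!$. If $\nu$ is typical and
$y\le n^{2\delta}$, then
$$
q(\nu,y)=e^{-\lambda_\nu+\omega\lambda_\nu^2}
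\left(\Po(\lambda_\nu^2/z;\,y)+O\bigl(n^{-1+O(\delta)}\bigr)\right).
$$
\end{lemma}
\proof
A {\em potential overlap} consists of two points in one cell, two points in
another, and a matching between the two pairs. There are at most $M_\nu^2$ of
them. Let $J$ be a set of $r$ potential overlaps on disjoint points, and let $E_J$
be the event that its $2r$ matched pairs lie in $2r$ distinct fibres. Then
$$
\BP(E_J)=\frac{(n)_{2r}\,(k(k-1))^{2r}}{(N)_{4r}}\le(e^2/n)^{2r}.
$$
Since $M_\nu=O(Dn)$ and $1/z\le n^{\delta^2}$, summing over $J$ with $r=y$ proves
the first assertion.

For the second, expand $z^{-y}=(1+\omega)^y$ as a sum over subsets of the
overlaps. This gives
\begin{equation}\label{expand}
q(\nu,y)=\sum_{r\le y}\omega^r\sum_{|J|=r}\BP(E_J)\,
\BP(\mbox{no loop},\ \calx,\ Y=y\mid E_J).
\end{equation}
Call $J$ {\em spread} if its $2r$ cells are distinct and have size at least $4$.
In choosing such a $J$ we must avoid at most $n^{O(\delta)}$ pairs of points at
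each step, out of $M_\nu\ge n$. Also
$\BP(E_J)=((k-1)/N)^{2r}(1+O(r^2/n))$. Hence
\begin{equation}\label{sumJ}
\sum_{|J|=r}\BP(E_J)=\frac{\lambda_\nu^{2r}}{r!}
\left(1+O\bigl(n^{-1+O(\delta)}\bigr)\right),
\end{equation}
whether the sum is taken over all $J$ or only over the spread ones.

Fix a spread $J$, and condition on $E_J$ and on the slots of its points. Contract
each overlap of $J$ to a single node of the incidence multigraph. Mark these
nodes, and also the cells of size at most $3$. If two flaws are close, the
contracted multigraph has a connected subgraph of bounded size containing two
marked nodes, or a marked node and a cycle, or two cycles. In each case the
subgraph has more edges than unmarked nodes. There are $O(n)$ choices for each
unmarked node and $n^{O(\delta)}$ for each marked one. Each edge involves $O(D)$
choices of a point and a factor $O(1/n)$ in the probability. So
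\begin{equation}\label{close}
\BP(\mbox{two flaws are close}\mid E_J)\le n^{-1+O(\delta)} .
\end{equation}
Outside this event, the event in (\ref{expand}) holds if and only if the other
$n-2r$ fibres carry no loop and exactly $y-r$ overlaps.

Condition also on the contents of the $2r$ fibres of $J$. What remains is a model
of the same kind, with $n-2r$ fibres and $M_\nu-O(rD)$ pairs of points within
cells; we again call its bijection $\sigma$. The mean numbers of loops and
overlaps are $\lambda_\nu$ and $\lambda_\nu^2$, to within $n^{-1+O(\delta)}$.
Apply (\ref{stein}), with $g$ ranging over the placements of two or four points
into slots which form a loop or an overlap. Given $g$, move its points into their
prescribed slots by successive transpositions. The resulting bijection $\sigma_g$
has the required conditional law. It is also independent of the slots which these
points occupied under $\sigma$, and those slots are uniformly distributed.

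A placement $h\ne g$ which holds for $\sigma$ but not for $\sigma_g$ uses a point
or a slot of $g$. The expected number of these is $D^{O(1)}/n$. One which holds
for $\sigma_g$ but not for $\sigma$ uses either a slot of $g$ or one of the
independent random slots just mentioned. The count leading to (\ref{close}), with
$g$ as the marked node, bounds the expected number of the first kind by
$D^{O(1)}/n$, and independence gives the same bound for the second kind. Since
$\sum\pi_g=O(D^2)$, we conclude that the conditional probability in
(\ref{expand}) is
$$
e^{-\lambda_\nu}\Po(\lambda_\nu^2;\,y-r)+O\bigl(n^{-1+O(\delta)}\bigr).
$$
Substitute this and (\ref{sumJ}) into (\ref{expand}). The main term is a
convolution of Poisson distributions with means $\omega\lambda_\nu^2$ and
$\lambda_\nu^2$. The error is at most $e^{\omega\lambda_\nu^2}n^{-1+O(\delta)}$,
which has the stated form because $e^{\lambda_\nu}\le e^{kD}=n^{o(1)}$.
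\qed

\subsection{Asymptotic enumeration of star-free graphs}

Let $K=N!\,e^f/(k!^{\,n}x^N)$. The number of partitions of $[n]\times[k]$ with part
sizes $\nu$ is $N!/\prod i!^{\,\nu_i}\nu_i!$. So, by Section~2.1 and
(\ref{edges}), the number $c_\calx(m)$ of covers with property $\calx$ whose graph
has $m$ edges satisfies
\begin{equation}\label{exact}
z^mc_\calx(m)=K\sum_{y\ge0}
\BE\left[q(\nu,y);\ N_\nu=N,\ M_\nu=m+y\right].
\end{equation}
Here $q(\nu,y)=0$ unless $\nu$ is bounded. By (\ref{atypical}) and the first part
of Lemma~\ref{overlaps}, the terms with $\nu$ not typical or $y>n^{2\delta}$
contribute $O(K\exp(-n^\delta))$, even after summation over $m$. This is
negligible below, since $H\ge Ke^{-\lambda}=Kn^{-o(1)}$. For typical $\nu$ we have
$|\lambda_\nu-\lambda|\le n^{-1/2+O(\delta)}$, and so
$Ke^{-\lambda_\nu+\omega\lambda_\nu^2}\sim H$.

Sum (\ref{exact}) over $m$. As $\lambda_\nu^2/z\le n^\delta$, the Poisson
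probabilities with $y\le n^{2\delta}$ have sum $1-o(1)$. Lemmas~\ref{sizes}
and~\ref{overlaps}, with (\ref{unbounded}) and (\ref{atypical}), now give
\begin{equation}\label{total}
\sum_mz^mc_\calx(m)\sim H\,\BP(N_\nu=N)\sim\frac H{\sqrt{2\pi V_1}} .
\end{equation}
If $m=\bar m$, the remaining terms of (\ref{exact}) have
$|\lambda_\nu-\lambda|\le n^{-1+O(\delta)}$. We may then replace $\lambda_\nu$ by
$\lambda$ in Lemma~\ref{overlaps}, and the same estimates give
\begin{equation}\label{local}
z^mc_\calx(m)\sim\frac H{2\pi\sqrt{V_2}}\sum_{y\le n^{2\delta}}\Po(\lambda^2/z;\,y)
\sim\frac H{2\pi\sqrt{V_2}} .
\end{equation}
Both (\ref{total}) and (\ref{local}) hold for both choices of $\calx$.

Propositions~\ref{clean} and~\ref{tame} show that
\begin{equation}\label{sandwich}
c_{\rm clean}(m)\le l(n,m)\le c(n,m)\le c_{\rm admissible}(m)+c^\times(m),
\end{equation}
where $c^\times(m)$ counts the star-free graphs with $m$ edges which are not tame.

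Suppose that $z$ is bounded away from $z_k$. Multiply (\ref{sandwich}) by $z^m$
and sum over $m$. By (\ref{total}) and Proposition~\ref{structure},
\begin{equation}\label{Zn}
Z_n\sim L_n\sim\frac H{\sqrt{2\pi V_1}} .
\end{equation}
A graph $G$ has probability $(1-p)^{\binom n2}z^{e(G)}$ in $G(n,p)$, so this
proves Theorem~\ref{gnp} for $p\le p_k-\varepsilon$.

For fixed $p>p_k$, divide $[n]$ into $k$ nearly equal cliques and allow any edges
between them. These graphs are star-free, and their total weight is
$\bigl(z(1+z)^{k-1}\bigr)^{n^2/(2k)}e^{O(n)}$. On the other hand
$L_n\le N^N\max(1,z)^{n^2/2}$. Since $z(1+z)^{k-1}>\max(1,z)^k$, we have
$L_n/Z_n\to0$. This completes the proof of Theorem~\ref{gnp}.
\qed

Now let $n/a\le m\le(1-\varepsilon)m_k$. By (\ref{mode}),
$$
\bar m=kn\sqrt{\frac{\log n}{2\beta}}+O(n).
$$
By continuity, $\bar m=m$ for some $z$ with $n^{-a}\le z\le z_k-\varepsilon'$,
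where $\varepsilon'>0$ depends only on $k$ and $\varepsilon$. This $z$ is unique,
because $(N,\bar m)$ is the gradient of $f$, which is strictly convex as a function
of $(\log x,\log z)$. By Proposition~\ref{structure}, (\ref{Zn}) and the bound
$V_2/V_1\le n^{1+o(1)}$,
$$
z^mc^\times(m)\le Z_n^\times\le n^{-1+O(\delta)}\frac H{\sqrt{V_1}}
\le n^{-1/2+O(\delta)}\frac H{\sqrt{V_2}} .
$$
Together with (\ref{local}) and (\ref{sandwich}), this proves
Theorem~\ref{main}.
\qed

\section{Beyond the threshold: an encoding approach}

We begin with an upper bound for $k$-line graphs which holds for every $m$.

\begin{lemma}\label{lineupper}
We have
\begin{equation}\label{lbound}
\log l(n,m)\le kn\log n-\frac{N^2\log n}{2m+N}+O\bigl(n\log(2+m/n)\bigr).
\end{equation}
Consequently, for each fixed $z\in(0,1)$,
\begin{equation}\label{Lbound}
\log L_n\le kn\log n-(2+o(1))\sqrt{\beta\beta_k}\;m_k .
\end{equation}
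\end{lemma}
\proof
Take a cover of a graph counted by $l(n,m)$. List the blocks at each vertex $v$ as
$B_1,\ldots,B_k$, and put
$B_i'=B_i\setminus(\{v\}\cup B_1\cup\cdots\cup B_{i-1})$. The sizes of
$B_1',\ldots,B_k'$ sum to the degree $d_v$ of $v$. Call $(v,i)$ {\em cheap} if $v$
is smaller than every element of $B_i'$.

Under a uniformly random relabelling, the expected number of cheap pairs is
$$
\sum_{v,i}\frac1{|B_i'|+1}\ge\frac{N^2}{2m+N}=:F ,
$$
by convexity. There are never more than $N$ cheap pairs. So at least $l(n,m)/N$ of
the graphs have a cover with at least $F-1$ cheap pairs.

Build such a cover by inserting the vertices in increasing order. For each $(v,i)$
we either open a new block, or name an earlier member of $B_i$ and one of its $k$
blocks. In general there are at most $kn$ choices. If $(v,i)$ is cheap, all earlier
members of $B_i$ lie in blocks of $v$ already identified, so there are at most
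$kd_v+1$ choices. The number of degree sequences, the number of sets of cheap
pairs and the product $\prod_v(kd_v+1)^k$ are each at most
$\exp O(n\log(2+m/n))$. This proves (\ref{lbound}).

For every fixed $\eta>0$ the error term in (\ref{lbound}) is at most
$\eta m+O(n)$. Multiply by $z^m$, apply the inequality of the arithmetic and
geometric means, and sum over $m$. We obtain
$\log L_n\le kn\log n-(1+o(1))N\sqrt{2\beta\log n}$, which is (\ref{Lbound}).
\qed

We now prove Theorem~\ref{above}. For fixed $z<z_k$ we have
$c(n,m)\le2z^{-m}L_n$, by (\ref{Zn}). Applying (\ref{Lbound}) and letting $z$ tend
to $z_k$ gives
\begin{equation}\label{upper}
\log c(n,m)\le kn\log n+\beta_k(m-2m_k)+o(m).
\end{equation}

For the lower bound, fix a small $\eta>0$ and put
$m'=\lfloor(1-\eta)m_k\rfloor$. Choose an integer $q$ with
$$
m-m'=\frac{kq^2}2+p_k\binom k2q^2+O(q).
$$
Take $k$ disjoint cliques of size $q$, and add edges between them to make $m-m'$
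edges in all. The result is star-free. The binary entropy of $p_k$ is
$\log(1+z_k)+p_k\beta_k$, and $(k-1)\log(1+z_k)=\beta_k$. So the number of choices
is
$$
\exp\left(\binom k2q^2\bigl(\log(1+z_k)+p_k\beta_k\bigr)+o(m)\right)
=\exp\bigl(\beta_k(m-m')+o(m)\bigr).
$$
On the other $n'=n-kq=n-o(n)$ vertices take any star-free graph with $m'$ edges.
Substituting (\ref{mode}) into Theorem~\ref{main} gives
\begin{eqnarray*}
\log c(n',m')&=&kn'\log n'-\frac{(kn')^2\log n'}{2m'}+O(n\log\log n)\\
&=&kn\log n-\frac{\beta_km_k}{1-\eta}+o(m),
\end{eqnarray*}
since $q\log n=o(m)$. The disjoint union of the two graphs is star-free. Letting
$\eta$ tend to $0$ shows that equality holds in (\ref{upper}).

If $m\le3m_k$, then (\ref{lbound}) now gives
$$
\log c(n,m)-\log l(n,m)\ge\beta_k\frac{(m-m_k)^2}m-o(m)=\Omega(m).
$$
If $m>3m_k$, the bound $l(n,m)\le N^N$ shows that this difference is again
$\Omega(m)$.

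Finally suppose that $m=O(m_k)$. Fix $\eta\in(0,1)$ and $z<z_k$, and put
$\beta'=\beta_k/(1+\eta)^2$ and $z'=e^{-\beta'}\le z_k^{1/4}$. Given a star-free
graph $G$, delete the sets supplied by Lemma~\ref{large} one after another, until
the maximum degree is at most $D$. We choose these sets consistently under
order-preserving relabellings. Call the graph that remains $G_0$. If $G$ has $m$
edges, then by Lemma~\ref{large}(i) at most $4km/D=o(n)$ vertices are deleted.

Give $G$ the weight $z^{e(G)-e(G_0)}(z')^{e(G_0)}$. The recurrence (\ref{recur})
still holds for these weights. Indeed, its last term concerns only edges of weight
$z$, and its first two terms use only that an edge has weight at most $1$. The
argument following (\ref{recur}), with Lemma~\ref{ratio} applied at $z'$, shows
that the star-free graphs on $[n]$ have total weight at most $2L_n$, where $L_n$
is evaluated at $z'$.

A graph with $m$ edges and $e(G_0)\ge(1+\eta)m_k$ has weight at least
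$\exp(-\beta m+(\beta_k-\beta')(1+\eta)m_k)$. By (\ref{Lbound}), the logarithm of
the number of such graphs is at most
$$
kn\log n+\beta m-\left(1+\eta+\frac1{1+\eta}\right)\beta_km_k+o(m).
$$
The bracket exceeds $2$. If $z$ is chosen close enough to $z_k$, this bound is
therefore $\log c(n,m)-\Omega(m)$. Since $\eta$ was arbitrary,
Theorem~\ref{above} follows.
\qed

\begin{thebibliography}{99}

\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson, {\em Poisson Approximation},
Oxford University Press, 1992.

\bibitem{Be} E. A. Bender, Partitions of multisets, {\em Discrete Math.} {\bf 9}
(1974), 301--311.

\bibitem{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the
number of labelled regular graphs, {\em European J. Combin.} {\bf 1} (1980),
311--316.

\bibitem{CPS} P. Cameron, T. Prellberg and D. Stark, Asymptotic enumeration of
2-covers and line graphs, arXiv:0707.0664 (2007).

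\bibitem{CS} M. Chudnovsky and P. Seymour, The structure of claw-free graphs, in
{\em Surveys in Combinatorics 2005}, Cambridge University Press, 2005, 153--171.

\bibitem{Di} G. A. Dirac, On rigid circuit graphs, {\em Abh. Math. Sem. Univ.
Hamburg} {\bf 25} (1961), 71--76.

\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its
applications in graph theory, in {\em Combinatorics, Paul Erd\H{o}s is Eighty},
Vol.~2, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{MPRR} B. D. McKay, E. M. Palmer, R. C. Read and R. W. Robinson, The
asymptotic number of claw-free cubic graphs, {\em Discrete Math.} {\bf 272}
(2003), 107--118.

\bibitem{MSS} R. Morris, W. Samotij and D. Saxton, An asymmetric container lemma
and the structure of graphs with no induced 4-cycle, {\em J. Eur. Math. Soc.}
{\bf 26} (2024).

\bibitem{OPT} D. Osthus, H. J. Pr\"omel and A. Taraz, For which densities are
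random triangle-free graphs almost surely bipartite?, {\em Combinatorica} {\bf 23}
(2003), 105--150.

\bibitem{PP} W. Perkins and S. van der Poel, The typical structure of dense
claw-free graphs, preprint, 2025.

\end{thebibliography}

\end{document}
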